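\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Capacity-Achieving MIMO-NOMA: A Short Proof for Iterative LMMSE Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the iterative \emph{Linear Minimum Mean Square Error} (LMMSE) receiver for the \emph{Multiple-Input Multiple-Output} uplink with \emph{Non-Orthogonal Multiple Access} (MIMO-NOMA). Liu, Chi, Yuen, Guan and Li showed that this receiver achieves the sum capacity for any numbers of users and antennas. Their proof, like its later simplification, passes through an area theorem, matching conditions, and an existence theorem for codes with a prescribed transfer function. We give a self-contained proof that needs none of these. Each user superposes thin QPSK layers. By Hoeffding's inequality, a layer can carry its power times a partial derivative of a log-determinant, and the chain rule adds up these rates. We obtain \emph{(i)} the sum capacity, with the original user rates, for every value of the transfer-constraint parameter, \emph{(ii)} the whole capacity region for any number of users, by varying that parameter alone, and \emph{(iii)} the same rates with no Gaussian or independence assumption on the exchanged messages, when the decoders return hard decisions on the layers.
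\end{abstract}

\section{Introduction}
In uplink MIMO-NOMA, several single-antenna users transmit at the same time and frequency to a multi-antenna \emph{Base Station} (BS). The capacity region is known in closed form \cite{Tse}, but joint detection of all users is expensive. A standard alternative is \emph{Parallel Interference Cancellation} (PIC), in which an LMMSE detector exchanges estimates with a bank of single-user decoders \cite{WangPoor}.

Liu \emph{et al.} \cite[Theorem 1]{Liu} proved that this receiver loses no sum rate when the codes are suitably designed. Their argument gives an achievable rate vector on the sum-capacity face for every value of a \emph{transfer-constraint parameter} $\bg$. They also obtained the maximal extreme points of the capacity region and the whole two-user region, and verified a three-user region numerically. Our aim is a short proof of all these statements.

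\subsection{Challenge of the Achievability Proof}
The proof in \cite{Liu} has four stages.
\begin{itemize}
\item An area theorem, based on \cite{Guo,Bhattad}, expresses a code rate as an integral over the \emph{Signal-to-Interference-plus-Noise Ratio} (SINR).
\item Matching conditions identify the transfer function of each decoder with the inverse of that of the detector.
\item A theorem of Yuan \emph{et al.} \cite[Lemma 2]{Yuan} supplies \emph{Superposition Coded Modulation} (SCM) codes that approach a prescribed transfer function. Its hypotheses must be checked for the matched curves.
\item The resulting matrix integrals are transformed and summed, and two divergent terms cancel.
\end{itemize}
The coding argument is contained in the third stage, which is imported. A simpler proof has to account for that stage as well as the final calculation.

\subsection{Background of the Existing Proofs}
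\subsubsection{Line Integrals}
The simplest earlier proof that we know is due to Wang, Liang, Ping and ten Brink \cite{Wang}. They observed that the sum rate is the line integral of a gradient and so does not depend on the path of the variances. They also report that suitable paths reach the whole capacity region. Their analysis is developed for one receive antenna and then extended to MIMO. It shortens the fourth stage, but keeps the area theorem and the matching conditions, and takes matched codes as a hypothesis. Yan \emph{et al.} \cite{Yan} recently reached the same line integral with sparse regression codes. They use state evolution and a rate-MMSE relation, and fill in the capacity region by time sharing.

\subsubsection{Layered Codes}
Rate splitting with single-user decoding achieves the scalar Gaussian multiple-access region \cite{Rimoldi}. Cao and Yeh \cite{Cao} showed for that channel that many thin Gaussian layers, decoded in parallel across the users, approach the sum capacity. The existence theorem in \cite{Yuan} also uses layers. It is proved first for Gaussian ones, from Shannon's formula and the transfer function of long random codes in \cite{Bhattad}.

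\subsubsection{Correlation Decoding}
Lapidoth \cite{Lapidoth} showed that the rate of Gaussian codebooks under nearest-neighbor decoding depends on the noise only through its power. A rate threshold of the form ``signal power over total received power'' appears in the work of Barron and Joseph \cite{Barron}. Our Lemma~\ref{lem:layer} is an elementary statement of this kind for QPSK.

\subsection{Contributions}
We take the layering from \cite{Yuan,Cao} and the chain-rule step from \cite{Wang}. The simplification comes from joining them directly. The power of a user's residual signal at the detector output is exactly the reciprocal of a partial derivative of the log-determinant. The layer rates can therefore be read off from that derivative, and no transfer curve has to be inverted, matched or integrated. The results are as follows.
\begin{enumerate}[a)]
\item Theorem~\ref{th:sum} proves the sum-capacity theorem of \cite{Liu} for the same receiver model, the same user rates and every $\bg$. The codes are constructed within the proof and use finite constellations. The only probabilistic tools are the law of large numbers and Hoeffding's inequality.
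\item Theorem~\ref{th:region} shows, by minimizing one function, that the parameter $\bg$ suffices to approach every point of the capacity region for any number of users. In \cite{Liu} this was proved for two users and observed experimentally for more. We know of no earlier proof for this family of paths.
\item Theorem~\ref{th:hard} achieves the same rates on the actual channel, with no assumption on the messages, using the LMMSE detector and hard decisions on the layers.
\end{enumerate}

\emph{Comments:} As in \cite{Liu}, the code length tends to infinity and the code design depends on the channel matrix. We make no claim about the complexity of the single-user decoders.

Section II describes the system and the receiver. Section III constructs the codes. Section IV proves the two capacity theorems, and Section V treats hard feedback and the special cases.

\section{System Model and Iterative LMMSE Detection}
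Rates are in nats, and vector inequalities hold componentwise.

\subsection{Transmitters and Capacity Region}
There are $N_u$ users and $N_r$ receive antennas. The BS observes
\begin{equation}\label{model}
\mathbf{y}_t=\sum_{i=1}^{N_u}\bh_i x_{i,t}+\mathbf{n}_t,\qquad t=1,\dots,N,
\end{equation}
where the $\mathbf{n}_t\sim\mathcal{CN}(\mathbf{0},\bI)$ are independent. The symbols $x_{i,t}$ lie in a finite constellation and have unit variance. The fixed matrix $\bH=[\bh_1,\dots,\bh_{N_u}]$ absorbs the transmit powers and the noise level, so it equals $\sigma_n^{-1}\bH'$ in the notation of \cite{Liu}. We assume $\bh_i\ne\mathbf{0}$, since any other user has rate zero and can be removed.

For $\bv\ge\mathbf{0}$, define
\begin{equation}\label{CF}
\bC(\bv)=\bI+\sum_{j}v_j\bh_j\bh_j^H,\qquad F(\bv)=\log|\bC(\bv)|.
\end{equation}
The function $F$ is concave, $F(\mathbf{0})=0$, and
\begin{equation}\label{g}
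g_i(\bv):=\frac{\partial F}{\partial v_i}=\bh_i^H\bC(\bv)^{-1}\bh_i\in\big(0,\|\bh_i\|^2\big].
\end{equation}
Let $\mathbf{1}_S$ be the indicator vector of a set $S$ of users. The capacity region is \cite{Tse}
\begin{equation}\label{region}
\mathcal{R}=\Big\{\bR\ge\mathbf{0}:\ \sum_{i\in S}R_i\le F(\mathbf{1}_S)\ \text{ for all } S\Big\},
\end{equation}
and the sum capacity is $F(\mathbf{1})=\log|\bI+\bH\bH^H|$.

\subsection{LMMSE Detector}
The detector receives prior means $\bar{\bx}_t=[\bar x_{1,t},\dots,\bar x_{N_u,t}]^T$ and prior variances $\bv$. Its extrinsic output for user $i$ is
\begin{equation}\label{u}
u_{i,t}=\bar x_{i,t}+\frac{\bh_i^H\bC(\bv)^{-1}(\mathbf{y}_t-\bH\bar{\bx}_t)}{g_i(\bv)},
\end{equation}
with SINR
\begin{equation}\label{phi}
\phi_i(\bv)=\bh_i^H\Big(\bI+\sum_{j\ne i}v_j\bh_j\bh_j^H\Big)^{-1}\bh_i .
\end{equation}
APPENDIX~\ref{app:dict} checks that this is the detector of \cite{Liu}. The function $\phi_i$ is positive, continuous and non-increasing. The Sherman--Morrison formula gives $g_i=\phi_i/(1+v_i\phi_i)$, that is,
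\begin{equation}\label{key}
v_i+\frac{1}{\phi_i(\bv)}=\frac{1}{g_i(\bv)} .
\end{equation}
The left side is the power that remains at decoder $i$ after the known part of its signal has been subtracted.

\subsection{Iterative Receiver}
\subsubsection{Receiver Model}
In \cite{Liu}, the exchanged messages are assumed to be independent, and decoder $i$ is taken to observe
\begin{equation}\label{awgn}
u_{i,t}=x_{i,t}+n^*_{i,t},\qquad \rho_i=\phi_i(\bv),
\end{equation}
where the $n^*_{i,t}\sim\mathcal{CN}(0,1/\rho_i)$ are i.i.d.\ and independent of the codeword. With finitely many users and discrete symbols, the residual interference need not be Gaussian. Hence \eqref{awgn} is a model of the receiver, and the theorem of \cite{Liu} is a statement about this model. We use it in Sections III and IV and dispense with it in Section V-A.

\subsubsection{A-Posteriori Probability (APP) Decoder}
Decoder $i$ returns $\bar x_{i,t}=\E[x_{i,t}|\mathbf{u}_{i,\sim t}]$, where $\mathbf{u}_{i,\sim t}$ is its input with position $t$ deleted. The interleaver makes all positions alike, so the returned variance is
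\begin{equation}\label{psi}
\psi_i(\rho_i)=\frac1N\sum_{t=1}^N\E\big|x_{i,t}-\E[x_{i,t}|\mathbf{u}_{i,\sim t}]\big|^2 .
\end{equation}
Its final decision is the most probable message. Both $\psi_i$ and the error probability of this decision are non-increasing in $\rho_i$, because a lower SINR can be simulated by adding noise.

\subsubsection{Achievable Rates}
Starting from $\bv^{(0)}=\mathbf{1}$, all users are updated in parallel:
\begin{equation}\label{se}
\rho_i^{(k)}=\phi_i\big(\bv^{(k-1)}\big),\qquad v_i^{(k)}=\psi_i\big(\rho_i^{(k)}\big).
\end{equation}
We call $\bR$ \emph{achievable} if, for every $\delta>0$, there are an integer $L$ and codes of lengths $N\to\infty$ and rates at least $R_i-\delta$, such that $\bv^{(L)}\to\mathbf{0}$ and all block error probabilities in iteration $L$ tend to zero. The iterates in \eqref{se} are non-increasing, so their fixed point then tends to $\mathbf{0}$ too, which is the criterion of \cite{Liu}. The achievable set is closed, and it contains every nonnegative vector lying below one of its elements.

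\section{Layered Codes and Their Transfer Functions}
\subsection{A Single Layer}
A \emph{layer} of power $p>0$ and rate $r$ is the following random code. Draw $M=\lceil e^{Nr}\rceil$ words $\bc(1),\dots,\bc(M)$ of length $N$, with independent entries uniform on $\sqrt{p/2}\,(\pm1\pm\mathrm{j})$. A message is a uniformly distributed pair $(\pm,m)$, and is sent as $\pm\bc(m)$. Given $\bz$, the \emph{correlation decoder} chooses the message whose word $\bc'$ maximizes $\mathrm{Re}(\bc'^H\bz)$.

\begin{lemma}\label{lem:layer}
Let $\bz=\bc+\mathbf{w}$, where $\bc$ is the transmitted word and $\mathbf{w}$ is independent of the code and the message. Suppose that the $w_t$ are i.i.d.\ with a fixed zero-mean law, and that $\E|z_t|^2\le P$. If $r<p/P$, then the error probability of the correlation decoder, averaged over the code, tends to zero as $N\to\infty$. The same holds if one position of $\bz$ is deleted.
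\end{lemma}
\begin{IEEEproof}
See APPENDIX~\ref{app:layer}.
\end{IEEEproof}

By \eqref{key}, the relevant value of $P$ will be $1/g_i$. A layer of power $p$ can thus carry the rate $p\,\partial F/\partial v_i$.

\subsection{Variance Tracks}
A \emph{track} is a continuous, piecewise continuously differentiable map $\ba:[0,1]\to[0,1]^{N_u}$ whose components are non-increasing, with $\ba(0)=\mathbf{1}$ and $\ba(1)=\mathbf{0}$. Its rates are
\begin{equation}\label{Ra}
R_i(\ba)=-\int_0^1 g_i\big(\ba(\xi)\big)\,a_i'(\xi)\,d\xi .
\end{equation}
The transfer constraint of \cite{Liu} requires $\gamma_i(v_i^{-1}-1)$ to have the same value $s$ for all users, where $\gamma_i>0$. It defines the track
\begin{equation}\label{gtrack}
a_{\bg,i}(s)=\frac{\gamma_i}{\gamma_i+s},\qquad 0\le s\le\infty,
\end{equation}
which is smooth in the parameter $\xi=s/(1+s)$. Its rates are
\begin{equation}\label{Rg}
R_i(\bg)=\int_0^\infty g_i\big(\ba_{\bg}(s)\big)\frac{\gamma_i\,ds}{(\gamma_i+s)^2}.
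\end{equation}
These are the user rates of \cite[Lemma 1]{Liu}, as APPENDIX~\ref{app:dict} verifies. A common scaling of the $\gamma_i$ does not change them.

\subsection{Code Construction}
Fix a track, an integer $L$ and a back-off factor $\lambda\in(0,1)$. Put $\ba^k=\ba(k/L)$. User $i$ sends the sum of $L$ independent layers, the $k$th of which has power and rate
\begin{equation}\label{design}
p_{i,k}=a_i^{k-1}-a_i^{k},\qquad r_{i,k}=\lambda^2p_{i,k}\,g_i(\ba^{k-1}).
\end{equation}
Layers of power zero are omitted. The code rate of user $i$ is at least $\sum_k r_{i,k}$. This is a Riemann--Stieltjes sum of a continuous function, so
\begin{equation}\label{riemann}
\sum_{k=1}^L r_{i,k}\to\lambda^2R_i(\ba)\qquad\text{as } L\to\infty .
\end{equation}

For every fixed choice of the codebooks, the layers are independent, have constant modulus, and have zero mean because of the sign in the message. Hence the layers after the $k$th have total variance exactly $a_i^k$ at each position. In particular, $x_{i,t}$ has unit variance. It lies in a finite constellation that does not depend on $N$, and $|x_{i,t}|\le\sum_k\sqrt{p_{i,k}}\le\sqrt L$.

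\begin{lemma}\label{lem:psi}
Let $\theta_{i,k}=\lambda\phi_i(\ba^{k-1})$. The codebooks can be chosen so that, as $N\to\infty$,
\begin{equation}\label{stair}
\psi_i(\theta_{i,k})\le a_i^k+o(1)\qquad\text{for all } i,k,
\end{equation}
and the block error probability of decoder $i$ at SINR $\theta_{i,L}$ tends to zero.
\end{lemma}
\begin{IEEEproof}
At SINR $\theta_{i,k}$, decode the layers $j=1,\dots,k$ in turn by correlation, subtracting each decision. If the true earlier layers are subtracted, the input for layer $j$ has power $a_i^{j-1}+1/\theta_{i,k}$. Since $\theta_{i,k}\ge\theta_{i,j}$, identity \eqref{key} bounds this power by
\[
a_i^{j-1}+\frac{1}{\lambda\phi_i(\ba^{j-1})}\le\frac{1}{\lambda g_i(\ba^{j-1})}=:P .
\]
We have $r_{i,j}=\lambda p_{i,j}/P<p_{i,j}/P$, so Lemma~\ref{lem:layer} applies, with the later layers and the noise as $\mathbf{w}$. A union bound over the first wrong layer shows that all $k$ layers are recovered with probability tending to one. This also holds when position $t$ is deleted, and the ensemble error probability then does not depend on $t$. There are finitely many pairs $(i,k)$. We can therefore fix codebooks for which all these error probabilities, without deletion or averaged over the deleted position, are at most some $\eta_N\to0$.

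Now estimate $x_{i,t}$ by the sum, at position $t$, of the $k$ layers decoded from $\mathbf{u}_{i,\sim t}$. If the decisions are correct, the estimation error is the sum of the remaining layers. In any case its modulus is at most $2\sqrt L$. The conditional mean does at least as well, so $\psi_i(\theta_{i,k})\le a_i^k+4L\eta_N$. For $k=L$ the procedure recovers the whole message, and the most probable message is wrong no more often.
\end{IEEEproof}

\section{Achievable Rates of Iterative LMMSE Detection}
\subsection{Achieving the Sum Capacity}
\begin{theorem}\label{th:sum}
For any $N_u$, $N_r$ and $\bH$, and for any track $\ba$, iterative LMMSE detection achieves the rates $R_i(\ba)$, and
\[
\sum_{i}R_i(\ba)=\log|\bI+\bH\bH^H| .
\]
In particular, this holds for the rates $R_i(\bg)$, for every $\bg$.
\end{theorem}
\begin{IEEEproof}
Use the codes of Lemma~\ref{lem:psi}. We show by induction that $\bv^{(k)}\le\ba^k+o(1)$ for $k=0,\dots,L$ as $N\to\infty$. For $k=0$ both vectors equal $\mathbf{1}$. Suppose that the bound holds for $k-1$. Since $\phi_i$ is continuous and non-increasing, for large $N$ we have
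\[
\rho_i^{(k)}=\phi_i\big(\bv^{(k-1)}\big)\ge\lambda\phi_i(\ba^{k-1})=\theta_{i,k}.
\]
Hence $v_i^{(k)}\le\psi_i(\theta_{i,k})\le a_i^k+o(1)$, by \eqref{stair}.

At $k=L$ this gives $\bv^{(L)}\to\mathbf{0}$ and $\rho_i^{(L)}\ge\theta_{i,L}$, so the block error probabilities vanish. By \eqref{riemann}, the code rates are at least $R_i(\ba)-\delta$ when $\lambda$ is near one and $L$ is large. Finally, \eqref{g} and the chain rule give
\[
\sum_iR_i(\ba)=-\int_0^1\frac{d}{d\xi}F\big(\ba(\xi)\big)\,d\xi=F(\mathbf{1})-F(\mathbf{0}),
\]
which is the sum capacity.
\end{IEEEproof}

Theorem~\ref{th:sum} contains Lemma 1 and Theorem 1 of \cite{Liu}. The rest of the paper is not needed for that result, apart from the appendices already cited.

\subsection{Achieving the Whole Capacity Region}
It remains to steer the user rates to a given target. Up to a truncation, the gap between $R_i(\bg)$ and the target is a partial derivative of a single function of $\bg$. We choose $\bg$ by minimizing that function.

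\begin{theorem}\label{th:region}
For any $N_u$, $N_r$ and $\bH$, any $\bR\in\mathcal{R}$ and any $\epsilon\in(0,1)$, there is a $\bg$ such that
\[
R_i(\bg)\ge\frac{1-\epsilon}{1+\epsilon}\,R_i\qquad\text{for all } i .
\]
Consequently, iterative LMMSE detection achieves every point of $\mathcal{R}$ without time sharing.
\end{theorem}
\begin{IEEEproof}
The function $F(\bv)-\bR^T\bv$ is concave. By \eqref{region} it is nonnegative at the vertices of $[0,1]^{N_u}$, and hence on the whole cube. Therefore $G(\bv)=F(\bv)-(1-\epsilon)\bR^T\bv$ satisfies, on the cube and for every $i$,
\[
G(\bv)\ge\epsilon F(\bv)\ge\epsilon\log\big(1+v_i\|\bh_i\|^2\big)\ge\kappa v_i,
\]
where $\kappa=\epsilon\min_j\log(1+\|\bh_j\|^2)>0$. Define
\[
J(\bg)=\int_\epsilon^\infty G\big(\ba_{\bg}(s)\big)\frac{ds}{s}.
\]
Since $G(\mathbf{0})=0$ and $\nabla G$ is bounded, the integrand and its $\bg$-derivatives are $O(s^{-2})$, locally uniformly in $\bg$. Thus $J$ is finite and can be differentiated under the integral sign. Moreover, $G\ge\kappa v_i$ gives $J(\bg)\ge\kappa\log(1+\gamma_i/\epsilon)$ for every $i$. So $J$ attains a minimum on $[1,\infty)^{N_u}$.

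At a minimizer, increasing $\gamma_i$ cannot decrease $J$. Using $\partial a_{\bg,i}/\partial\gamma_i=s/(\gamma_i+s)^2$ and \eqref{Rg}, we obtain
\begin{align*}
0\le\gamma_i\frac{\partial J}{\partial\gamma_i}
&=\int_\epsilon^\infty\!\big[g_i(\ba_{\bg}(s))-(1-\epsilon)R_i\big]\frac{\gamma_i\,ds}{(\gamma_i+s)^2}\\
&\le R_i(\bg)-(1-\epsilon)R_i\,\frac{\gamma_i}{\gamma_i+\epsilon}.
\end{align*}
The stated inequality follows from $\gamma_i\ge1$. Theorem~\ref{th:sum} and the limit $\epsilon\to0$ show that $\bR$ is achievable.
\end{IEEEproof}

\section{Further Properties and Special Cases}
\subsection{Removing the Assumptions on the Messages}
Consider the codes \eqref{design} on the actual channel \eqref{model}, with the following \emph{hard-feedback} receiver. In iteration $k$, the detector computes \eqref{u} with $\bv=\ba^{k-1}$, taking $\bar x_{i,t}$ to be the sum of the decided layers $1,\dots,k-1$ of user $i$. All decoders then decide their $k$th layers in parallel, by applying the correlation decoder to $z_{i,t}=u_{i,t}-\bar x_{i,t}$.

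\begin{theorem}\label{th:hard}
For every track, $L$ and $\lambda$, the codebooks can be chosen so that the block error probability of the hard-feedback receiver on the channel \eqref{model} tends to zero as $N\to\infty$. Hence this receiver approaches the rates of Theorems~\ref{th:sum} and~\ref{th:region}, with no assumption on the exchanged messages.
\end{theorem}
\begin{IEEEproof}
To bound the probability that the first error occurs in iteration $k$, replace the earlier decisions by the true layers. Then $\mathbf{y}_t-\bH\bar{\bx}_t$ has covariance $\bC=\bC(\ba^{k-1})$. With $g_i=g_i(\ba^{k-1})$, equation \eqref{u} gives
\[
\E|z_{i,t}|^2=g_i^{-2}\,\bh_i^H\bC^{-1}\bh_i=1/g_i .
\]
Layer $k$ of user $i$ enters $z_{i,t}$ with coefficient one. The remainder is a fixed linear combination of the noise and the other undecoded layers. Over the code ensemble, it is i.i.d.\ in $t$, has zero mean, and is independent of the code and message of that layer. Since $r_{i,k}<p_{i,k}g_i$, Lemma~\ref{lem:layer} applies. A union bound over the at most $N_uL$ layers shows that the ensemble error probability vanishes, and some choice of codebooks does at least as well.
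\end{IEEEproof}

Theorem~\ref{th:hard} concerns hard feedback. For soft APP feedback, our results are stated in the model \eqref{awgn}, as are those of \cite{Liu}.

\subsection{Maximal Extreme Points and Few Users}
Theorem~\ref{th:region} covers all maximal extreme points, and the two-user and three-user regions. An extreme point is also given directly by the track that lowers the variances to zero one user at a time. If $S$ is the set of users that come after user $i$, then \eqref{Ra} gives $R_i=F(\mathbf{1}_{S\cup\{i\}})-F(\mathbf{1}_S)$.

\subsection{Symmetric MIMO-NOMA}
The symmetric analysis of \cite{Liu} takes all users to have the same transfer function on the diagonal $\bv=v\mathbf{1}$. By \eqref{key}, the $g_i$ then agree on the diagonal. Theorem~\ref{th:sum} with $\bg=\mathbf{1}$ gives $R_i=F(\mathbf{1})/N_u$, which is \cite[Corollary 2]{Liu}.

Equal transmit powers alone do not imply this symmetry. For $\bH=\mathrm{diag}(1,2)$, for example, $R_1\le\log2<F(\mathbf{1})/2$. For an arbitrary $\bH$, Theorem~\ref{th:region} achieves the largest common rate in $\mathcal{R}$, namely $\min_{S\ne\emptyset}F(\mathbf{1}_S)/|S|$.

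\section{Conclusion}
The optimality of iterative LMMSE detection follows from two facts. A QPSK layer can carry its power divided by the total residual power, and the reciprocal of that residual power is a partial derivative of $\log|\bC(\bv)|$. Summing along a track gives the sum capacity, and one minimization over the transfer-constraint parameter gives the whole capacity region. It would be interesting to analyze soft APP feedback on the actual channel by equally elementary means.

\appendices
\section{Proof of Lemma~\ref{lem:layer}}\label{app:layer}
We use Hoeffding's inequality \cite{Hoeffding} in the following form. If the $\sigma_l$ are independent uniform signs, the $b_l$ are real and not all zero, and $\beta>0$, then
\begin{equation}\label{hoef}
\Pr\Big\{\sum_l b_l\sigma_l\ge\beta\Big\}\le\exp\Big(-\frac{\beta^2}{2\sum_l b_l^2}\Big).
\end{equation}

Let $n\in\{N,N-1\}$ be the number of observed positions, and restrict all vectors to them. Choose $q\in(0,p)$ and $P'>P$ with $r<q^2/(pP')$. The pairs $(c_t,z_t)$ are i.i.d., and $\E[c_t^*z_t]=p$. By the law of large numbers, the event
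\[
\mathcal{E}=\big\{\mathrm{Re}(\bc^H\bz)>nq,\ \ \|\bz\|^2\le nP'\big\}
\]
has probability tending to one. On $\mathcal{E}$, the word $-\bc$ loses to $\bc$. Every other candidate $\bc'$ is independent of $(\bc,\bz)$. Given $(\bc,\bz)$, its correlation $\mathrm{Re}(\bc'^H\bz)$ is a weighted sum of $2n$ independent signs with $\sum_l b_l^2=p\|\bz\|^2/2$. By \eqref{hoef}, on $\mathcal{E}$ it reaches $nq$ with probability at most $e^{-nq^2/(pP')}$. The error probability is therefore at most
\[
\Pr(\mathcal{E}^c)+2\lceil e^{Nr}\rceil e^{-nq^2/(pP')}\to0 .
\]

\section{Agreement with the Formulas of \cite{Liu}}\label{app:dict}
This appendix only translates notation. Let $\bV=\mathrm{diag}(\bv)$ with $\bv>\mathbf{0}$. By the matrix inversion lemma, the \emph{a-posteriori} LMMSE covariance and mean in \cite{Liu} are
\begin{align*}
(\bH^H\bH+\bV^{-1})^{-1}&=\bV-\bV\bH^H\bC^{-1}\bH\bV,\\
\hat{\bx}_t&=\bar{\bx}_t+\bV\bH^H\bC^{-1}(\mathbf{y}_t-\bH\bar{\bx}_t).
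\end{align*}
The $i$th \emph{a-posteriori} variance is thus $\hat v_i=v_i(1-v_ig_i)$. The extrinsic SINR is defined there as $\hat v_i^{-1}-v_i^{-1}=g_i/(1-v_ig_i)$, which equals $\phi_i$ by \eqref{key}. Since $\phi_i\hat v_i=v_ig_i$, the extrinsic mean is
\[
\frac1{\phi_i}\Big(\frac{\hat x_{i,t}}{\hat v_i}-\frac{\bar x_{i,t}}{v_i}\Big)
=\bar x_{i,t}+\frac{\hat x_{i,t}-\bar x_{i,t}}{v_ig_i},
\]
which is \eqref{u}.

With $\gamma_1=1$ and $s=v_1^{-1}-1$, the rate in \cite[Lemma 1]{Liu} is
\[
\int_0^\infty\Big[\frac1{1+s}-\frac{\hat v_i}{\gamma_i}\Big]ds-\log\gamma_i .
\]
On the track \eqref{gtrack},
\[
\frac{\hat v_i}{\gamma_i}=\frac1{\gamma_i+s}-\frac{\gamma_i\,g_i}{(\gamma_i+s)^2}.
\]
Since $\int_0^\infty[(1+s)^{-1}-(\gamma_i+s)^{-1}]\,ds=\log\gamma_i$, that rate equals \eqref{Rg}.

\end{document}
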